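\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Mor}{Mor}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
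\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title[The topology of tensor varieties]{Polynomial bounds on the topology of tensor varieties for infinite rank classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed stable subset of a tensor representation of an infinite rank complex classical group. We prove that the total Betti number of its rank $n$ truncation grows at most polynomially in $n$, and that the class of this truncation in the localized Grothendieck ring is given by one finite formula. Both results come from a structure theorem for $\GL$-varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Many varieties of tensors come in families indexed by the dimension $n$ of the underlying vector space. Examples include the closures of the loci of bounded slice rank, partition rank, or strength. A central aim of the subject is to determine which features of such a family are governed by a finite amount of data.

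We work over $\bC$. Let $\bG$ be one of the infinite rank groups $\GL$, $\bO$, or $\Sp$, let $\bV=\bigcup_n \bC^n$, and let $\bV_*=\bigcup_n (\bC^n)^*$. By a {\bf tensor representation} we mean a finite direct sum $\bE$ of representations $\bV^{\otimes a} \otimes \bV_*^{\otimes b}$. Every algebraic representation is a subquotient of one of these, and every polynomial representation is a summand. Replacing $\bV$ by $\bC^n$ gives a subspace $\bE_n$, and the dual $\hat{\bE}$ is the inverse limit of the duals $\hat{\bE}_n$. (For $\Sp$ we always take $n$ even.) The basic finiteness result is due to Draisma \cite{draisma} for polynomial representations of $\GL$, and to Eggermont and Snowden \cite{es} in general:

\begin{theorem}[Draisma, Eggermont--Snowden] \label{thm:noeth}
The $\bG$-stable Zariski closed subsets of $\hat{\bE}$ satisfy the descending chain condition.
\end{theorem}

Given such a subset $Z$, let $Z_n$ be the closure of its image in $\hat{\bE}_n$. The theorem shows that the $Z_n$ are cut out in bounded degree. In the polynomial case one also knows that $\dim Z_n$ is eventually a polynomial in $n$ \cite{bdd}, and that the $Z_n$ admit uniform parametrizations \cite{bdes, bdes2}. Much less is known about their topology. Bounds of Milnor--Thom type \cite{milnor} allow a total Betti number of $\exp(O(n^d))$ for tensors of order $d$. Precise results exist for particular families, such as determinantal varieties and reducible polynomials \cite{chen, gvz, hyde}, but we know of no better general bound.

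\subsection{The main theorems}

Fix a field $\bF$. For a complex variety $T$, put
\begin{displaymath}
b(T)=\sum_i \dim H^i_c(T, \bF).
\end{displaymath}
Let $\bL$ be the class of $\bA^1$ in the Grothendieck ring of complex varieties, and let $\cM$ be the ring obtained by inverting $\bL$ and all $\bL^i-1$ with $i \ge 1$. An {\bf exponential polynomial} is a function of the form $n \mapsto \sum_{j=1}^r c_j \bL^{p_j(n)}$, where $c_j \in \cM$ and the $p_j$ are integer-valued polynomials. Our first theorem is:

\begin{theorem} \label{thm:main}
Let $\bG \in \{\GL, \bO, \Sp\}$, let $\bE$ be a tensor representation, and let $Z \subset \hat{\bE}$ be closed and $\bG$-stable.
\begin{enumerate}[\rm (a)]
\item There is a constant $N$ such that $b(Z_n) \le n^N$ for all $n \gg 0$.
\item The class $[Z_n] \in \cM$ agrees with an exponential polynomial for all $n \gg 0$.
\end{enumerate}
\end{theorem}

Part (b) says that all the $Z_n$ are assembled from affine spaces and finitely many fixed varieties; in particular, one formula gives all their Hodge--Deligne polynomials for large $n$. In \S \ref{s:cons} we deduce similar results for projectivizations, for real points, and for tuples of forms with a given Betti table.

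Theorem~\ref{thm:main} rests on a description of all the ways to decompose a tensor, for which we need some terminology. A {\bf polynomial functor} $P$ is a finite direct sum of contravariant Schur functors $V \mapsto \mathbf{S}_{\lambda}(V^*)$; it is {\bf pure} if $P(0)=0$. A {\bf $\GL$-variety} $X \subset P$ assigns to each finite dimensional vector space $V$ a closed subvariety $X(V) \subset P(V)$, compatibly with the pullbacks $\phi^*$ along linear maps. We put $X_n=X(\bC^n)$. A {\bf closed} subset of $X$ is a $\GL$-variety contained in it, an {\bf open} subset is the complement of a closed one, and a {\bf morphism} is a natural transformation given by regular maps. The group of linear automorphisms of a polynomial functor is a finite product of groups $\GL_m(\bC)$.

\begin{theorem} \label{thm:structure}
Let $X$ be an irreducible $\GL$-variety. There exist a pure polynomial functor $Q$ with linear automorphism group $G$, a finite dimensional affine $G$-variety $B$, a $G$-invariant morphism $f \colon B \times Q \to X$, a $G$-stable open set $Y \subset B \times Q$, a non-empty open set $X^{\circ} \subset X$, and a polynomial $\nu$, such that the following holds for $n \gg 0$. We have $f(Y_n)=X^{\circ}_n$, and for every field $K \supset \bC$ and every $x \in X^{\circ}_n(K)$ the reduced fiber of $Y_n$ over $x$ is $G$-equivariantly isomorphic over $K$ to
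\begin{displaymath}
G \times \bA^{\nu(n)}.
\end{displaymath}
Moreover, each such fiber contains a point at which $Y_n \to X_n$ is smooth.
\end{theorem}

For example, a cubic form $\ell_1q_1+\ell_2q_2$ is unchanged if $(q_1,q_2)$ is replaced by $(q_1+\ell_2 \ell, q_2-\ell_1 \ell)$, for any linear form $\ell$. Its space of decompositions thus grows with $n$. The theorem says that, for any $X$, the ambiguity in a minimal decomposition amounts to a change of basis and an affine space.

The existence of a dominant map $B \times Q \to X$ is the unirationality theorem of Bik, Draisma, Eggermont, and Snowden \cite{bdes}, who later showed that the map can be taken surjective \cite{bdes2}. Our map is built as in their theory of types, and we use their shift theorem. What is new is the determination of the fibers, uniformly in $n$. Karam \cite{karam} has obtained a related description of the ambiguity in slice rank decompositions.

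\subsection{Possible generalizations}

We use characteristic zero throughout. It would be interesting to have Theorem~\ref{thm:main}(a) for \'etale cohomology in positive characteristic, or for intersection cohomology. Our proof gives no explicit value for $N$. Finally, our results concern reduced varieties, and do not address the ideal-theoretic question raised in \cite{es}.

\subsection{Outline}

Section~\ref{s:red} reduces Theorem~\ref{thm:main} to a statement about $\GL$-varieties, and \S \ref{s:prelim} collects background. Theorem~\ref{thm:structure} is proved in \S \ref{s:structure}, and the proof of Theorem~\ref{thm:main} is completed in \S \ref{s:main}. We give consequences in \S \ref{s:cons}, and show in \S \ref{s:counter} that some nearby statements fail.

\section{Reduction to the general linear case} \label{s:red}

Let $M$ be a polynomial functor that is homogeneous of degree two; we allow $M=0$. Let $X \to M$ be a morphism of $\GL$-varieties. We say that a locally closed subset $X' \subset X$ is {\bf tame} over $M$ if there exist a non-empty open set $M^{\circ} \subset M$, a constant $N$, and an exponential polynomial $g$ such that
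\begin{displaymath}
b(X'_q) \le n^N \qquad \text{and} \qquad [X'_q]=g(n)
\end{displaymath}
for all $n \gg 0$ and all $q \in M^{\circ}_n(\bC)$. Here $X'_q$ is the fiber of $X'_n$ over $q$. In \S \ref{s:main} we will prove:

\begin{proposition} \label{prop:main}
For every morphism $X \to M$ as above, $X$ is tame over $M$.
\end{proposition}

To deduce Theorem~\ref{thm:main}, we let the bilinear form defining $\bG$ vary. This device is taken from \cite{es}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\bG$ be $\bO$ or $\Sp$. Let $M$ be the functor of symmetric or alternating bilinear forms, let $\omega$ be the form on $\bV$ preserved by $\bG$, and let $\omega_n$ be its restriction to $\bC^n$. Using $\omega$ to identify $\bV_*$ with $\bV$, we have $\hat{\bE}_n=P_n$, where $P$ is a sum of functors of multilinear forms. Define a $\GL$-variety $X \subset M \oplus P$ by letting $X(V)$ be the closure of the set of pullbacks $\phi^*(\omega,z)$, with $z \in Z$ and $\phi \colon V \to \bV$.

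The group $\GL_n$ is transitive on the set $M'_n$ of non-degenerate forms, and the stabilizer of $\omega_n$ preserves $Z_n$. Hence $\GL_n \cdot (\{\omega_n\} \times Z_n)$ is closed in $M'_n \times P_n$, and all its fibers over $M'_n$ are isomorphic to $Z_n$. It is contained in $X_n$. By Witt's theorem, it contains every $\phi^*(\omega,z)$ with $\phi^* \omega$ non-degenerate. It is therefore equal to $X_n \cap (M'_n \times P_n)$. For $n \gg 0$ the set $M^{\circ}_n$ is a non-empty open subset of a vector space, so it meets $M'_n$. The theorem now follows from Proposition~\ref{prop:main}.

For $\bG=\GL$, identify $\bV_*$ with $\bV$ using the standard bases, let $M$ be the functor of all bilinear forms, and let $\omega$ be the pairing between $\bV$ and $\bV_*$. Define $X$ as before, but use two independent maps $V \to \bV$ for the two kinds of tensor factors. The same argument applies, with $\GL_n \times \GL_n$ in place of $\GL_n$. Witt's theorem is replaced by the fact that $\GL$ is transitive on pairs of maps $\bC^n \to \bV$ and $\bC^n \to \bV_*$ that pull $\omega$ back to the identity matrix.
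\end{proof}

\section{Preliminaries} \label{s:prelim}

\subsection{$\GL$-varieties}

By Draisma's theorem, we may use noetherian induction on closed subsets. A non-empty $\GL$-variety $X$ is {\bf irreducible} if it is not a union of two proper closed subsets. Each $X_n$ is then irreducible. Indeed, if $h_1h_2=0$ on $X_n$, then for each $x \in X(V)$ one of the polynomials $\phi \mapsto h_i(\phi^*x)$ is zero, and this expresses $X$ as a union of two closed subsets.

Throughout, $K$ denotes an extension field of $\bC$. Put $X_{\infty}(K)=\varprojlim X_n(K)$. The smallest closed subset containing a given point of $X_{\infty}(K)$ is irreducible. An irreducible $X$ has a function field $\bC(X)=\bigcup_n \bC(X_n)$ and a tautological {\bf generic point} in $X_{\infty}(\bC(X))$. A morphism is {\bf dominant} if its image lies in no proper closed subset; it is then dominant for each $n$.

\subsection{Polynomial functors}

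We write $Q^{(e)}$ for the degree $e$ part of $Q$ and $Q^{<e}$ for the sum of the parts of lower degree, and similarly for points. The {\bf size} of a pure functor $Q$ is the sequence of lengths of the $Q^{(e)}$. We compare two sizes at the largest $e$ where they differ. This is a well-ordering.

Let $Q$ be pure. The morphisms $Q \to P$ form a finite dimensional vector space $\Mor(Q,P)$, and a morphism {\bf over $K$} is a $K$-point of this space. For $e \ge 1$, the degree $e$ component of a morphism is the sum of a linear function of $z^{(e)}$ and a polynomial function of $z^{<e}$. The former terms make up the {\bf linear part}. An endomorphism of $Q$ is invertible if and only if its linear part is. Thus the automorphism group of the $\GL$-variety $Q$ is a connected algebraic group
\begin{displaymath}
\Gamma=G \ltimes \Gamma_u,
\end{displaymath}
where $G$ is the linear automorphism group and $\Gamma_u$ is unipotent.

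Let $R$ be pure and let $S$ be homogeneous of degree $e \ge 1$. Let $D(R,S)_n \subset S_n$ be the constructible set of all values $\beta(y)$, with $\beta \in \Mor(R^{<e},S)$ and $y \in R^{<e}_n$. We have
\begin{equation} \label{eq:dim}
\dim D(R,S)_n=O(n^{e-1}),
\end{equation}
whereas $\dim S_n$ is a polynomial of degree $e$ if $S \ne 0$. Define $\Delta(Q,R) \subset Q$ to be the closure of the set of $z$ such that $\pi(z) \in D(R,S)$ for some simple $S$ and some non-zero linear map $\pi \colon Q \to S$. The maps $\pi$ range over finitely many finite dimensional spaces, so \eqref{eq:dim} shows that $\Delta(Q,R)$ is a \emph{proper} closed subset of $Q$. If the linear part of a morphism $R \to Q$ is not surjective, then the image of the morphism lies in $\Delta(Q,R)$.

\subsection{The shift theorem}

For an open subset $\Omega \subset X_m$, let $X_{\Omega}(V)$ be the set of points of $X(\bC^m \oplus V)$ whose restriction to $\bC^m$ lies in $\Omega$. Let $X[\Omega] \subset X$ be the open set of points that have some pullback in $\Omega$. If $x \in X[\Omega]_n(K)$ and $n \ge m$, then a general map $K^m \to K^n$ is injective and pulls $x$ back into $\Omega$. Thus a $\GL_n(K)$-translate of $x$ lies in $X_{\Omega}$.

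The shift theorem \cite[Theorem~5.1]{bdes} states that if $X$ is irreducible, then there are an integer $m$, a non-empty affine open set $\Omega \subset X_m$, and a pure functor $P'$ such that $X_{\Omega} \cong \Omega \times P'$. We need the following relative form (compare \cite[\S 7]{bdes}).

\begin{proposition} \label{prop:shift}
Let $f \colon W \to X$ be a dominant morphism of irreducible $\GL$-varieties, and let $W^{\circ} \subset W$ be a non-empty open set. There exist an integer $m$, non-empty affine open sets $\Omega' \subset W^{\circ}_m$ and $\Omega \subset X_m$, pure functors $P'$ and $P''$, and isomorphisms
\begin{displaymath}
W_{\Omega'} \cong \Omega' \times P' \times P'', \qquad X_{\Omega} \cong \Omega \times P',
\end{displaymath}
under which $f$ is the product of a smooth surjection $\Omega' \to \Omega$ and the projection to $P'$.
\end{proposition}

\begin{proof}
The conclusion of the shift theorem persists when $m$ is increased or the open set is shrunk. By generic smoothness, we may thus assume that $W_{\Omega'} \cong \Omega' \times R$ and $X_{\Omega} \cong \Omega \times P'$, with $\Omega' \subset W^{\circ}_m$ smooth over $\Omega$. Now $f$ is given by a family of morphisms $f_w \colon R \to P'$, for $w \in \Omega'$. Their images do not all lie in $\Delta(P',R)$, so some $f_w$ has surjective linear part. After shrinking $\Omega'$, there is a quotient $R \to P''$ such that the resulting morphism $R \to P' \times P''$ has invertible linear part for all $w$. This gives the required isomorphism. Finally, shrink $\Omega$ and $\Omega'$ so that $\Omega' \to \Omega$ is surjective.
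\end{proof}

In particular, for $n \ge m$ every geometric point of $X[\Omega]_n$ lifts to $W_n$.

\section{The structure theorem} \label{s:structure}

In this section we prove Theorem~\ref{thm:structure}, together with the following supplement, which drives the induction in \S \ref{s:main}.

\begin{proposition} \label{prop:size}
Let $X$ be an irreducible closed subset of $\bA^r \times Q'$, with $Q'$ pure. Then either $X=X_0 \times Q'$, or the functor $Q$ in Theorem~\ref{thm:structure} can be taken of smaller size than $Q'$.
\end{proposition}

\subsection{Free points}

Let $Q$ be pure. A point $z \in Q_{\infty}(K)$ is {\bf free} if, for every $m$, no non-zero polynomial on $Q_m$ with coefficients in $K$ vanishes on all pullbacks of $z$. Two morphisms that agree at a free point are equal. The next two lemmas are a version of the systems of variables of \cite{bdes}; see also \cite{bde, ess}. We include proofs because the field of definition matters to us. The differentiation argument comes from \cite{des, draisma}.

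\begin{lemma} \label{lem:free}
A point $z \in Q_{\infty}(K)$ fails to be free if and only if $\pi(z)=\beta(y)$ for some simple functor $S$, non-zero linear map $\pi \colon Q \to S$, pure functor $R$ of degree less than that of $S$, morphism $\beta \colon R \to S$, and point $y \in R_{\infty}$, all defined over $K$.
\end{lemma}

\begin{proof}
Such a relation places $z$ in $\Delta(Q,R)$, so $z$ is not free. Conversely, suppose that $z$ is not free. Choose a space $U$ of dimension at least $\deg Q$ and a non-zero polynomial $h$ on $Q(U)$ that vanishes on all pullbacks of $z$, with $h$ of least degree. Let $e$ be maximal such that $h$ involves a coordinate of $Q^{(e)}(U)$. By minimality, there is a map $\phi \colon U \to K^{\infty}$ such that the differential of $h$ at $\phi^*z$ restricts to a non-zero linear form $\ell$ on $Q^{(e)}(U)$. Write
\begin{displaymath}
Q^{\le e}(U \oplus V)=Q^{\le e}(U) \oplus R(V) \oplus Q^{(e)}(V),
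\end{displaymath}
where $R$ is pure of degree less than $e$. Let $y$ be the $R$-component of the pullback of $z$ along $(\phi,\id) \colon U \oplus K^{\infty} \to K^{\infty}$. For any $\psi \colon U \to K^{\infty}$, the coefficient of $t^e$ in the identity $h((\phi+t\psi)^*z)=0$ gives
\begin{displaymath}
\ell(\psi^*z^{(e)})=F(\psi^*y),
\end{displaymath}
where $F$ is a polynomial on $R(U)$ of weighted degree $e$ that is independent of $\psi$.

The pairs $(\ell,F)$ that satisfy this identity for all $\psi$ form a representation of $\GL(U)$. Choose a simple subrepresentation on which the first projection is non-zero, and write it as $S(U)^*$. The two projections give equivariant maps $Q(U) \to S(U)$ and $R(U) \to S(U)$. Since $\dim U \ge e$, these extend to morphisms $\pi$ and $\beta$. All pullbacks of $\pi(z)-\beta(y)$ to $U$ vanish, so $\pi(z)=\beta(y)$.
\end{proof}

\begin{lemma} \label{lem:extend}
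Let $z \in Q_{\infty}(K)$ be free and let $x \in P_{\infty}(K)$ be arbitrary. Write $x=\theta(z,u)$, with $R$ pure, $u \in R_{\infty}(K)$, and $\theta \colon Q \oplus R \to P$ a morphism over $K$. If $R$ has minimal size among all such expressions, then $(z,u)$ is free.
\end{lemma}

Such expressions exist, as we can take $R$ to be the pure part of $P$. We allow $Q=0$.

\begin{proof}
Otherwise Lemma~\ref{lem:free} gives a relation $\pi(z,u)=\beta(y)$. Since $z$ is free, $\pi$ is non-zero on $R$. We can therefore solve for one simple component of $u$ in terms of $z$, the other components of $u$, and $y$. As $y$ has lower degree than this component, we obtain an expression of smaller size.
\end{proof}

\subsection{Minimal morphisms}

We next identify the morphisms that use all of their variables. These play the role of the typical morphisms of \cite{bdes}.

\begin{lemma} \label{lem:minimal}
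For a morphism $a \colon Q \to P$ over $K$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item We have $a=a' \circ \theta$ over $K$, where $\theta$ is a non-invertible endomorphism of $Q$.
\item There exist a simple functor $S$ and a morphism $\delta \colon Q \oplus S \to Q$ over $K$, linear in its second argument, such that $\delta(0,-) \ne 0$ and $da_z(\delta(z,u))=0$ identically.
\end{enumerate}
If they hold, then $a$ factors over $K$ through a pure functor of smaller size than $Q$.
\end{lemma}

\begin{proof}
Assume (a). Let $e$ be maximal such that the linear part of $\theta$ is singular on $Q^{(e)}$, and let $S$ be a simple subfunctor of its kernel there. Put $\delta^{<e}=0$ and $\delta^{(e)}=u$. The equation $d\theta_z(\delta)=0$ then holds in degrees at most $e$. In each degree $j>e$ it can be solved recursively for $\delta^{(j)}$, since the linear part is invertible there. The chain rule gives (b).

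Assume (b). Since $S$ has positive degree, $\delta^{(j)}(z,u)$ depends only on $u$ and $z^{<j}$. The vector field $\delta(-,u)$ is thus triangular, and its flow at time one is a morphism $\eta \colon Q \oplus S \to Q$. We have $a(\eta(z,u))=a(z)$, and the linear part of $\eta$ is $z+\delta(0,u)$. Choose a linear map $\sigma \colon Q \to S$ with $\sigma(\delta(0,u))=-u$. Then $\theta(z)=\eta(z,\sigma(z))$ has singular linear part and $a=a \circ \theta$, which gives (a).

Finally, given $\theta$ as in (a), choose a non-zero linear map $\pi \colon Q \to S$, with $S$ simple of some degree $e$, that kills the image of the linear part of $\theta$. Then $\pi(\theta(z))$ depends only on $z^{<e}$. Hence $\theta$ factors through $\ker(\pi) \oplus Q^{<e}$, which has smaller size than $Q$.
\end{proof}

We call $a$ {\bf minimal} if these conditions fail. By (a), minimality is preserved by the action of $\Gamma$. Condition (b) concerns the solutions of finitely many finite linear systems whose coefficients are linear in $a$. Minimality is therefore a constructible condition, and is unaffected by extending $K$.

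\begin{lemma} \label{lem:linear}
Let $a \colon Q \to P$ be minimal, and suppose that $a' \circ \theta=a \circ \pr_Q$ for morphisms $a' \colon Q \to P$ and $\theta \colon Q \oplus R \to Q$, with $R$ pure. Then $\gamma=\theta(-,0)$ belongs to $\Gamma$, we have $a'=a \circ \gamma^{-1}$, and the linear part of $\theta$ vanishes on $R$.
\end{lemma}

\begin{proof}
For every linear map $\sigma \colon Q \to R$ we have $a(z)=a'(\theta(z,\sigma(z)))$, so $z \mapsto \theta(z,\sigma(z))$ is invertible. Taking $\sigma=0$ gives the first two assertions. Write the linear part of $\theta$ as $\gamma_0(z)+\ell(u)$. If $\ell$ were injective on a simple subfunctor $S \subset R$, we could choose $\sigma$ so that $\gamma_0+\ell\sigma$ kills $\gamma_0^{-1}\ell(S)$. This is a contradiction, so $\ell=0$.
\end{proof}

The next lemma shows that, away from a proper closed set, two decompositions of a tensor are always related by a formal identity of bounded size.

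\begin{lemma} \label{lem:formal}
Let $B \subset \Mor(Q,P)$ be a closed subvariety. There exist a pure functor $R$ and a proper closed subset $\Sigma \subset Q$ such that the following holds for $n \gg 0$ and $K$ algebraically closed. Let $a,a' \in B(K)$ and $z,z' \in Q_n(K)$ satisfy $a(z)=a'(z')$ and $z \notin \Sigma$. Then there exist a morphism $\theta \colon Q \oplus R \to Q$ over $K$ and a point $u \in R_n(K)$ such that
\begin{displaymath}
a' \circ \theta=a \circ \pr_Q \qquad \text{and} \qquad z'=\theta(z,u).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $W$ be the $\GL$-variety of tuples $(a,z,a',z')$ with $a(z)=a'(z')$. Let $W^R$ be the $\GL$-variety of tuples $(a,a',\theta,z,u)$ with $a' \circ \theta=a \circ \pr_Q$. Setting $z'=\theta(z,u)$ gives a morphism $W^R \to W$, and we must lift points along it. We prove the statement for the points of each closed subset $W' \subset W$, by noetherian induction. Finitely many choices of $(R,\Sigma)$ can be combined by taking direct sums and unions. We may thus assume that $W'$ is irreducible, and it suffices to treat a non-empty open subset of it.

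Let $(a,z,a',z')$ be the generic point of $W'$. If $z$ is not free then, by Lemma~\ref{lem:free}, the $z$-projection of $W'$ lies in a proper closed subset of $Q$, which we take for $\Sigma$. If $z$ is free, use Lemma~\ref{lem:extend} to write $z'=\theta(z,u)$ with $(z,u)$ free. The morphisms $a' \circ \theta$ and $a \circ \pr_Q$ agree at $(z,u)$, so they are equal. The generic point of $W'$ thus lifts to $W^R$. The closure of this lift is irreducible and dominates $W'$, and Proposition~\ref{prop:shift} supplies the required open set.
\end{proof}

\subsection{The construction}

Let $X \subset P$ be irreducible, with generic point $\xi$. Write $\xi=a_0(z_0)$, where $Q$ is pure and both $a_0 \colon Q \to P$ and $z_0 \in Q_{\infty}$ are defined over $\bC(X)$. Choose this expression with $Q$ of minimal size. Then $z_0$ is free by Lemma~\ref{lem:extend}, and $a_0$ is minimal by Lemma~\ref{lem:minimal}. Since $z_0$ is free, $a_0$ maps all of $Q$ into $X$.

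Let $B$ be the smallest $\Gamma$-stable closed complex subvariety of $\Mor(Q,P)$ that contains $a_0$. It is irreducible. The minimal morphisms form a dense $\Gamma$-stable constructible subset of $B$; let $B^{\circ}$ be its interior. Let $\Gamma$ act on $W=B \times Q$ by
\begin{displaymath}
\gamma \cdot (a,z)=(a \circ \gamma^{-1},\gamma(z)).
\end{displaymath}
The evaluation map $f(a,z)=a(z)$ is a dominant $\Gamma$-invariant morphism $W \to X$.

Take $R$ and $\Sigma$ from Lemma~\ref{lem:formal}, and put
\begin{displaymath}
W^{\circ}=B^{\circ} \times \big( Q \setminus (\Sigma \cup \Delta(Q,Q \oplus R)) \big).
\end{displaymath}
Apply Proposition~\ref{prop:shift} to $f$ and $W^{\circ}$ to obtain $m$, $\Omega'$, $\Omega$, $P'$, and $P''$.

\begin{lemma} \label{lem:section}
After shrinking $\Omega$ and $\Omega'$, the map $\Omega' \to \Omega$ has a section.
\end{lemma}

\begin{proof}
Consider the points $\phi^*(\gamma \cdot (a_0,z_0))$, where $\gamma \in \Gamma(\bC)$ and $\phi \colon \bC^m \to \bC^{\infty}$ is injective. They are dense in $W_m$, by the definition of $B$ and the freeness of $z_0$. Thus one of them lies in $\Omega'$. It is a $\bC(X)$-point lying over $\phi^*\xi$. Extend $\phi$ to an element of $\GL$. This element acts on the field $\bC(X)$, and applying the inverse automorphism gives a $\bC(X)$-point of the generic fiber of $\Omega' \to \Omega$. Since $X_{\Omega} \cong \Omega \times P'$, the field $\bC(X)$ is purely transcendental over $\bC(\Omega)$. Specializing the variables gives a $\bC(\Omega)$-point, that is, a rational section.
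\end{proof}

We now set
\begin{displaymath}
X^{\circ}=X[\Omega], \qquad Y=f^{-1}(X^{\circ}) \cap (B^{\circ} \times Q).
\end{displaymath}

\subsection{The fibers}

Fix $n \gg 0$ and $x \in X^{\circ}_n(K)$. The lower bounds imposed on $n$ will not depend on $x$ or $K$. A translate of $x$ lies in $X_{\Omega}$. By Lemma~\ref{lem:section} and Proposition~\ref{prop:shift}, $x$ therefore has a preimage $(a,z) \in W^{\circ}_n(K)$ at which $f$ is smooth, of relative dimension
\begin{equation} \label{eq:reldim}
\dim \Omega'-\dim \Omega+\dim P''_{n-m}.
\end{equation}

Let $\cU$ be the group of all automorphisms of the affine space $Q_n$ of the form
\begin{displaymath}
v^{(e)} \mapsto v^{(e)}+p_e(v^{<e}) \qquad (e \ge 1),
\end{displaymath}
where $p_e$ is an arbitrary polynomial map of weighted degree at most $e$. We do not ask these to commute with $\GL_n$. The group $\cU$ is a unipotent algebraic group normalized by $G$, and we have $\Gamma \subset G \ltimes \cU$ with $\Gamma \cap \cU=\Gamma_u$. Let $H \subset G \ltimes \cU$ be the subgroup of elements $h$ with $a \circ h=a$ on $Q_n$, and put $H_u=H \cap \cU$. These groups are defined over $K$.

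\begin{lemma} \label{lem:stab}
The stabilizer of $z$ in $H$ is contained in $\cU$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Suppose that $h \in H$ fixes $z$, and that its image $\gamma_0 \in G$ is non-trivial on $Q^{(e)}$. For $w \in Q^{(e)}_n$, let $z_w$ be obtained from $z$ by replacing $z^{(e)}$ with $w$. Then
\begin{displaymath}
h(z_w)^{(e)}=\gamma_0(w)+c, \qquad \text{where} \quad c=(1-\gamma_0)(z^{(e)}).
\end{displaymath}
Put $D=D(Q \oplus R,Q^{(e)})_n$. For general $w$ we have $z_w \notin \Sigma$, since this holds for $w=z^{(e)}$. Apply Lemmas~\ref{lem:formal} and~\ref{lem:linear} to the equality $a(z_w)=a(h(z_w))$. We find an element $\gamma_1 \in G$, depending on $w$, such that $h(z_w)^{(e)}-\gamma_1(w) \in D$. In other words,
\begin{displaymath}
c+(\gamma_0-\gamma_1)(w) \in D.
\end{displaymath}
If $\gamma_0-\gamma_1$ is non-zero on $Q^{(e)}$, then its rank there is at least $\dim S_n$ for some simple summand $S$ of $Q^{(e)}$. The points $w$ for which the above holds with such a $\gamma_1$ thus form a set of codimension at least
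\begin{displaymath}
\min_S \dim S_n-\dim D-\dim G.
\end{displaymath}
By \eqref{eq:dim}, this is positive for $n \gg 0$. Hence for general $w$ we have $\gamma_1=\gamma_0$ on $Q^{(e)}$, and so $c \in D$. Projecting to a suitable simple summand gives $z \in \Delta(Q,Q \oplus R)$, which contradicts $(a,z) \in W^{\circ}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\Phi$ be the reduced fiber of $Y_n$ over $x$, and put $\Lambda=\Gamma \cap H_u \subset \Gamma_u$. Consider the $G$-equivariant morphism
\begin{equation} \label{eq:fiber}
\Gamma \times^{\Lambda} (H_u \cdot z) \to \Phi, \qquad (\gamma,v) \mapsto \gamma \cdot (a,v).
\end{equation}
We claim that it is bijective on geometric points. Let $(a',z') \in \Phi$. Lemmas~\ref{lem:formal} and~\ref{lem:linear} give $z'=\theta(z,u)$ and $a'=a \circ \gamma^{-1}$, where $\gamma=\theta(-,0)$. The map $g=\gamma^{-1} \circ \theta(-,u)$ belongs to $\cU$ and satisfies $a \circ g=a$. Thus $g \in H_u$ and $(a',z')=\gamma \cdot (a,g(z))$, which proves surjectivity. Next suppose that $\gamma \cdot (a,g_1(z))=(a,g_2(z))$, with $\gamma \in \Gamma$ and $g_1,g_2 \in H_u$. Then $\gamma \in H$ and $g_2^{-1}\gamma g_1$ fixes $z$. Lemma~\ref{lem:stab} gives $\gamma \in \Lambda$, which proves injectivity.

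Surjectivity also shows that $\Phi$ is a homogeneous bundle over the $\Gamma$-orbit of $a$, with fiber the orbit $H \cdot z$. Hence $\Phi$ is smooth. As we are in characteristic zero, \eqref{eq:fiber} is an isomorphism by Zariski's main theorem.

The source of \eqref{eq:fiber} is $G \times (\Gamma_u \times^{\Lambda} (H_u \cdot z))$. In characteristic zero, the quotient of a unipotent group by a closed subgroup is an affine space, and the quotient map has a section. The second factor is therefore isomorphic to the product of the affine spaces $\Gamma_u/\Lambda$ and $H_u \cdot z$. Its dimension $\nu(n)$ is \eqref{eq:reldim} minus $\dim G$, which is a polynomial in $n$ independent of $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Write the generic point of $X$ as $\xi=(\xi_0,y)$, with $y \in Q'_{\infty}$. If $y$ is free, then any equation of $X_n$ vanishes on $\{\xi_0\} \times Q'_n$, and so $X=X_0 \times Q'$. Otherwise Lemma~\ref{lem:extend} shows that the expression of $\xi$ in terms of $y$ does not have minimal size. The functor $Q$ chosen above is then smaller than $Q'$.
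\end{proof}

\section{The general linear case} \label{s:main}

We now prove Proposition~\ref{prop:main}. The key point is that dividing by $G$ costs only a polynomial factor in the total Betti number. To see this we use finite dimensional approximations of the Borel construction, as in \cite{totaro}.

\begin{lemma} \label{lem:descend}
In the setting of Theorem~\ref{thm:structure}, write $G=\prod_i \GL_{m_i}$ and $s=\dim X_n$, with $n \gg 0$. Let $T \subset X^{\circ}_n$ be any locally closed subvariety, and let $Y_T \subset Y_n$ be its inverse image. Then
\begin{displaymath}
[Y_T]=[G] \cdot \bL^{\nu(n)} \cdot [T] \qquad \text{and} \qquad b(T) \le (s+2)^{\sum_i m_i} \cdot b(Y_T).
\end{displaymath}
\end{lemma}

\begin{proof}
The isomorphism of the fiber with $G \times \bA^{\nu(n)}$ at a generic point of $T$ spreads out to an open neighborhood. The first formula follows by noetherian induction on $T$.

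Let $E$ be the product over $i$ of the varieties of $m_i \times (m_i+s+1)$ matrices of rank $m_i$. It is smooth and $(2s+2)$-connected, and $G$ acts freely on it. The quotient $E/G$ is a product of Grassmannians, so it is simply connected and $b(E/G) \le (s+2)^{\sum m_i}$. Put $Y'=(Y_T \times E)/G$. This is a fiber bundle over $E/G$ with fiber $Y_T$, and the Leray spectral sequence gives
\begin{displaymath}
b(Y') \le b(E/G) \cdot b(Y_T).
\end{displaymath}
It remains to show that $b(T) \le b(Y')$.

The fibers of the map $f' \colon Y' \to T$ are isomorphic to $E \times \bA^{\nu(n)}$; let $k$ be their dimension. By base change and Poincar\'e duality, $R^jf'_!\bF$ vanishes for $j>2k$ and for $0<2k-j \le 2s+2$. The smooth locus of $f'$ meets every fiber, and is dense in it since the fibers are irreducible. Restricting to this locus thus does not change $R^{2k}f'_!\bF$, and the trace map identifies this sheaf with the constant sheaf $\bF$. Now consider the spectral sequence
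\begin{displaymath}
H^i_c(T,R^jf'_!\bF) \Longrightarrow H^{i+j}_c(Y',\bF).
\end{displaymath}
It is concentrated in the columns $0 \le i \le 2s$, so no non-zero differential enters or leaves the row $j=2k$. That row is $H^*_c(T,\bF)$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that $X''$ is closed in $X'$. Classes are additive, compactly supported cohomology has a long exact sequence, and any two non-empty open subsets of $M$ meet. Hence if two of $X'$, $X''$, and $X' \setminus X''$ are tame, so is the third.

Embed $X$ in $\bA^r \times Q'$, with $Q'$ pure. We proceed by induction on the size of $Q'$, treating all $r$ and all morphisms to $M$ at once, and then by noetherian induction on $X$. If $X=X_1 \cup X_2$ for proper closed subsets $X_1$ and $X_2$, then $X_1$ and $X_2 \setminus (X_1 \cap X_2)$ are tame, and so $X$ is. We may thus assume that $X$ is irreducible, and apply Proposition~\ref{prop:size}.

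Suppose first that $X=C \times Q'$, with $C$ finite dimensional. The map to $M$ is a family of morphisms $Q' \to M$ parametrized by $C$. Let $C^{\circ} \subset C$ be the open set where the linear part is surjective, and put $M^{\circ}=M \setminus \Delta(M,Q')$. For $q \in M^{\circ}_n$, the fiber $X_q$ lies over $C^{\circ}$. Once a point of $C^{\circ}$ and the components of degree other than two are chosen, the degree two component ranges over an affine space of codimension $\dim M_n$. Thus $X_q$ is a Zariski locally trivial affine bundle over the product of $C^{\circ}$ and an affine space. It follows that
\begin{displaymath}
[X_q]=[C^{\circ}] \cdot \bL^{\dim Q'_n-\dim M_n} \qquad \text{and} \qquad b(X_q)=b(C^{\circ}),
\end{displaymath}
and so $X$ is tame.

Otherwise, Theorem~\ref{thm:structure} holds with $Q$ of smaller size than $Q'$. Map $B \times Q$ to $M$ through $f$. By induction, $B \times Q$ and the complement of $Y$ in it are tame, so $Y$ is tame. Apply Lemma~\ref{lem:descend} with $T=X^{\circ}_q$. The class $[G]$ is invertible in $\cM$, and $\dim X_n$ is bounded by a polynomial in $n$. We conclude that $X^{\circ}$ is tame. Since $X \setminus X^{\circ}$ is tame by noetherian induction, so is $X$.
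\end{proof}

\section{Some consequences} \label{s:cons}

\subsection{Other Betti numbers}

Theorem~\ref{thm:main}(a) controls several related spaces.

\begin{corollary} \label{cor:betti}
In the setting of Theorem~\ref{thm:main}, the following are bounded by a polynomial in $n$:
\begin{enumerate}[\rm (a)]
\item the sum of the ordinary Betti numbers of $\hat{\bE}_n \setminus Z_n$;
\item the sum of the ordinary Betti numbers of $\bP(Z_n)$, if $Z$ is stable under scalars;
\item the sum of the mod~$2$ Betti numbers of the real locus of $\bP(Z_n)$, if in addition the $Z_n$ are defined over $\bR$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Poincar\'e duality and the long exact sequence. For (b), the Gysin sequence of the $\bC^{\times}$-bundle $Z_n \setminus \{0\} \to \bP(Z_n)$ bounds each Betti number of $\bP(Z_n)$ by $b(Z_n \setminus \{0\})$, and the dimension is polynomially bounded. Part (c) follows from (b), with $\bF=\bF_2$, by the Smith inequality \cite[Ch.~III]{bredon}.
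\end{proof}

\subsection{Betti tables}

Call a Boolean combination of closed subsets of a polynomial functor $P$ {\bf constructible}. Given such a set $C$, noetherian induction produces a finite chain of closed subsets from $P$ down to $\varnothing$, each of whose successive differences is contained in $C$ or disjoint from it. Proposition~\ref{prop:main}, with $M=0$, therefore shows that $[C_n]$ is eventually an exponential polynomial. It also shows that $b(C_n)$ is polynomially bounded if the $C_n$ are locally closed.

Eggermont and Snowden \cite{es} ask about applications of finiteness theorems of this kind to commutative algebra. Here is one for Proposition~\ref{prop:main}.

\begin{corollary}
Fix positive degrees $d_1, \ldots, d_r$ and a graded Betti table. Let $C_n$ be the variety of tuples of forms of these degrees in $n$ variables that generate an ideal with this Betti table. Then $b(C_n)$ is polynomially bounded, and $[C_n]$ is an exponential polynomial for $n \gg 0$.
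\end{corollary}

\begin{proof}
The set $C_n$ is locally closed, by semicontinuity of the Hilbert function and of Betti numbers in flat families. By \cite{ah}, the quotient by such a tuple has projective dimension at most some $m$ independent of $n$. For $n \ge m$, a general sequence of $n-m$ linear forms is therefore regular on the quotient. Thus a tuple lies in $C_n$ if and only if its general pullback to $\bC^m$ lies in $C_m$. Write $C_m=F_1 \setminus F_2$, with $F_1$ and $F_2$ closed. The general pullback lies in $F_i$ if and only if all pullbacks do, and this condition defines a $\GL$-variety. Hence $C_n$ agrees with a constructible set for $n \ge m$.
\end{proof}

\section{Some counterexamples} \label{s:counter}

One might hope to explain Theorem~\ref{thm:main}(a) by a polynomial bound on degrees, but no such bound exists. The projective variety of $n \times n$ matrices of rank one has total Betti number $n^2$ and degree $\binom{2n-2}{n-1}$. Nor can the exponent $N$ be taken independent of $Z$: the Grassmannian of $r$-planes in $\bC^n$ has total Betti number $\binom{n}{r}$.

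Topological noetherianity alone does not imply the theorem either. The space $\hat{\bV}$ is noetherian under the infinite symmetric group \cite{cohen}. However, the closed stable subset defined by the equations $x_i^2=x_i$ has $2^n$ points in rank $n$.

Finally, it is shown in \cite[\S 5]{es} that Theorem~\ref{thm:noeth} fails for the ind-variety $\bE=\varinjlim \bE_n$, because of the characteristic polynomial. Both parts of Theorem~\ref{thm:main} fail there for the same reason. Let $\GL$ act by conjugation on matrices with finitely many non-zero entries, and let $T_n$ be the rank $n$ part of the closed stable subset $\det(1+A)=0$. The complement of $T_n$ is isomorphic to $\GL_n$, so $b(T_n) \ge 2^n-1$.

If $[T_n]$ were eventually an exponential polynomial, then $[\GL_n]$ would be as well. Taking virtual Poincar\'e polynomials would give
\begin{displaymath}
\prod_{i=0}^{n-1} (t^{2n}-t^{2i})=\sum_{j=1}^r c_j(t) \, t^{2p_j(n)}
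\end{displaymath}
for $n \gg 0$, with rational functions $c_j$. The Laurent coefficients of the right side at $t=1$ are polynomials in $n$. The left side vanishes there to order $n$, so each of these polynomials is zero. The left side would then vanish identically, which is absurd.

\end{document}
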